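\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\sfd}{\mathsf d}
\newcommand{\D}{\mathsf D}
\newcommand{\E}{\mathsf E}
\newcommand{\F}{\mathsf F}
\newcommand{\W}{\mathsf W}
\newcommand{\He}{\mathsf{He}}
\newcommand{\HK}{\mathsf{HK}}
\newcommand{\meas}{\mathcal M_+}
\newcommand{\cone}{\mathfrak C}
\newcommand{\Hom}{\mathfrak H^p}
\newcommand{\de}{\,\mathrm d}
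\newcommand{\eps}{\varepsilon}

\title[Inf-convolution of the $p$-Hellinger and $p$-Wasserstein distances]{The infimal convolution of the $p$-Hellinger and $p$-Wasserstein distances on an arbitrary metric space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the metric infimal convolution of the $p$-Hellinger and $p$-Wasserstein distances for every $p\in(1,\infty)$ and on every metric space: it is the $p$-Hellinger--Kantorovich distance built on the chain length distance of the space. This extends a theorem of De~Ponti, Sodini, and Tamanini, who treated $p=2$ on complete, separable, geodesic spaces, and answers their question about other exponents. We characterize the spaces on which the original distance can be used in place of the chain length distance. On these spaces, which include all length spaces, the $N$-step energy lies between $(N/(N+1))^{p-1}$ and $(N/(N-1))^{p-1}$ times its limit. The order $1/N$ is exact for each $p$, and the shifts $\pm1$ are the best ones that do not depend on $p$.
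\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(X,\sfd)$ be a metric space, let $p\in(1,\infty)$, and let $q\coloneqq p/(p-1)$. Two classical ways of comparing finite non-negative Radon measures $\mu_0,\mu_1\in\meas(X)$ are the \emph{Wasserstein} and the \emph{Hellinger} distances
\begin{equation}\label{eq:WandHe}
\W_p^p(\mu_0,\mu_1)\coloneqq\inf_{\gamma\in\Gamma(\mu_0,\mu_1)}\int\sfd^p\de\gamma,\qquad
\He_p^p(\mu_0,\mu_1)\coloneqq\int\Big|\Big(\frac{\mathrm d\mu_0}{\mathrm d\lambda}\Big)^{1/p}-\Big(\frac{\mathrm d\mu_1}{\mathrm d\lambda}\Big)^{1/p}\Big|^p\de\lambda .
\end{equation}
Here $\Gamma(\mu_0,\mu_1)$ is the set of couplings, $\inf\emptyset=+\infty$, and $\lambda$ is any measure dominating $\mu_0$ and $\mu_1$. The first distance moves mass, while the second one changes it in place.

The \emph{Hellinger--Kantorovich distance} of \cite{LMS18,CPSV18a,KMV16} allows both operations at once. Together with its version for $p\ne2$, which goes back to Chizat \cite[Section I.2]{Chizat17}, it is described on $\R^n$ by
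\begin{equation}\label{eq:dynamic}
\HK_p^p(\mu_0,\mu_1)=\inf\Big\{\int_0^1\!\!\int\Big(|v_t|^p+\Big|\frac{w_t}{p}\Big|^p\Big)\de\mu_t\de t\ :\ \partial_t\mu_t+\operatorname{div}(v_t\mu_t)=w_t\mu_t\Big\},
\end{equation}
where $(\mu_t)_{t\in[0,1]}$ joins $\mu_0$ to $\mu_1$. On a metric space we use a static formulation on the cone over $X$ and write $\HK_{p,\sfd}$, see Definition~\ref{def:HK}. It is the usual one for $p=2$, and it agrees with \eqref{eq:dynamic} for all $p$ by Proposition~\ref{prop:dynamic}.

One can instead perform the two operations alternately. The \emph{$N$-step energy} is
\begin{equation}\label{eq:EN}
\E_N(\mu_0,\mu_1)\coloneqq\inf\Big\{N^{p-1}\sum_{i=1}^N\big(\He_p^p(\sigma_{i-1},\nu_i)+\W_p^p(\nu_i,\sigma_i)\big)\ :\ \sigma_i,\nu_i\in\meas(X),\ \sigma_0=\mu_0,\ \sigma_N=\mu_1\Big\},
\end{equation}
and the \emph{metric infimal convolution} is $\He_p\nabla_p\W_p\coloneqq(\liminf_N\E_N)^{1/p}$. For $p=2$ this construction is due to Liero, Mielke, and Savar\'e, who conjectured that it produces $\HK_2$ \cite[Remark 8.19]{LMS18}; a related computation on Dirac masses is in \cite{GM17}. De~Ponti, Sodini, and Tamanini \cite[Theorem 1.1]{DST25} proved the conjecture on complete, separable, geodesic spaces. They also obtained $\HK_{2,\sfd}\le\He_2\nabla_2\W_2$ without the geodesic assumption \cite[Theorem 7.1]{DST25}, and asked what happens for $p\neq2$. Their result concerns the limit inferior and comes with no rate. We know of no later progress on these points; for infimal convolutions of weak Riemannian metrics see \cite{BMV26}.

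We answer the question for every exponent and with no assumption on $X$. The answer involves the \emph{chain length distance}
\begin{equation}\label{eq:chain}
\sfd_*\coloneqq\sup_{\eps>0}\sfd_\eps,\qquad
\sfd_\eps(x,y)\coloneqq\inf\Big\{\sum_{k=1}^K\sfd(z_{k-1},z_k)\ :\ K\ge1,\ z_0=x,\ z_K=y,\ \sfd(z_{k-1},z_k)<\eps\Big\},
\end{equation}
which may take the value $+\infty$ and equals $\sfd$ on length spaces.

\begin{theorem}\label{thm:main}
Let $(X,\sfd)$ be a metric space and let $p\in(1,\infty)$. For all $\mu_0,\mu_1\in\meas(X)$ the sequence $\E_N(\mu_0,\mu_1)$ converges, and
\[
(\He_p\nabla_p\W_p)(\mu_0,\mu_1)=\HK_{p,\sfd_*}(\mu_0,\mu_1).
\]
Moreover, for every $N\ge2$,
\begin{equation}\label{eq:sandwich}
\Big(\frac{N}{N+1}\Big)^{p-1}\HK_{p,\sfd}^p\ \le\ \E_N\ \le\ \Big(\frac{N}{N-1}\Big)^{p-1}\HK_{p,\sfd_*}^p .
\end{equation}
In particular, $\He_p\nabla_p\W_p=\HK_{p,\sfd}$ on every length space.
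\end{theorem}

The next result gives the exact range of validity of the conjecture and of its $p$-analogue. Set
\begin{equation}\label{eq:Theta}
\Theta_p\coloneqq 2\int_0^1\frac{\mathrm d\tau}{1+\tau^q}\quad\text{if }1<p\le2,\qquad\qquad
\Theta_p\coloneqq\frac{\pi}{q\sin(\pi/q)}\quad\text{if }p\ge2 .
\end{equation}
Both expressions give $\Theta_2=\pi/2$.

\begin{theorem}\label{thm:criterion}
Let $(X,\sfd)$ be a metric space and let $p\in(1,\infty)$. Then $\He_p\nabla_p\W_p=\HK_{p,\sfd}$ on $\meas(X)$ if and only if
\begin{equation}\label{eq:criterion}
\sfd_*(x,y)=\sfd(x,y)\qquad\text{whenever }\sfd(x,y)<\Theta_p .
\end{equation}
\end{theorem}

Under \eqref{eq:criterion}, the bounds \eqref{eq:sandwich} give a relative error $O(1/N)$, uniformly in the space and in the measures. This cannot be improved, even for Dirac masses on the line.

\begin{theorem}\label{thm:sharp}
Let $X=\R$ with the Euclidean distance.
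\begin{enumerate}[(a)]
\item For every $p\in(1,\infty)$ and $a\in(0,1)$ there are weighted Dirac masses $\mu,\nu$ such that $\HK_p(\mu,\nu)=a$ and, as $N\to\infty$,
\[
\frac{\E_N(\mu,\nu)}{a^p}=1+\frac{(p-1)a^q}{2N}+o\Big(\frac1N\Big),\qquad
\frac{\E_N(\nu,\mu)}{a^p}=1-\frac{(p-1)a^q}{2N}+o\Big(\frac1N\Big).
\]
\item Let $N\ge2$ and $\kappa\in[0,1)$. If $N\pm1$ is replaced by $N\pm\kappa$, then both inequalities in \eqref{eq:sandwich} fail for all $p$ close enough to $1$.
\end{enumerate}
\end{theorem}

For a fixed $p$, the best shifts valid for all $N$ therefore lie in $[1/2,1]$; we do not determine them.

The proofs are independent of \cite{DST25}, and use neither geodesics in the space of measures nor compactness in spaces of curves. We first rewrite $\E_N$ as an optimization over the histories of single particles. We then use an explicit formula for the cost of joining the masses $r^p$ and $s^p$ placed at distance $\theta$: this cost is the $p$-th power of
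\[
\D(r,s,\theta)=\sup_{\phi\in\R}\big\{sS(\phi+\theta)-rS(\phi)\big\},
\]
where $S$ is a truncated generalized sine, with $|S|^q+|S'|^q=1$. The two inequalities are obtained as follows.
\begin{enumerate}
\item $\He_p\nabla_p\W_p\le\HK_{p,\sfd_*}$: we cut an optimal particle trajectory into $N-1$ pieces, and we carry out each displacement with the least mass that occurs on its piece. This requires only one additional Hellinger step.
\item $\HK_{p,\sfd_*}\le\He_p\nabla_p\W_p$: we let the function $rS(\phi)$ telescope along an arbitrary discrete history. The defect in H\"older's inequality is at most the negative variation of $|S|^q$, which equals $1$. A history with a long jump is treated separately, since it must pass close to zero mass.
\end{enumerate}

\medskip
\noindent\textbf{Plan of the paper.} \textbf{Section~\ref{sec:prel}} deals with chains and with the function $\D$, and \textbf{Section~\ref{sec:HK}} with the distance $\HK_p$. The particle representation of $\E_N$ is in \textbf{Section~\ref{sec:Nstep}}. \textbf{Sections~\ref{sec:upper}} and \textbf{\ref{sec:lower}} prove the two halves of Theorem~\ref{thm:main}. Theorems~\ref{thm:criterion} and~\ref{thm:sharp} are proved in \textbf{Sections~\ref{sec:criterion}} and \textbf{\ref{sec:sharp}}, and formula \eqref{eq:dynamic} in \textbf{Appendix~\ref{app:dynamic}}.

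\section{Preliminaries}\label{sec:prel}

All measures are finite and Radon, and $\rightharpoonup$ denotes convergence against bounded continuous functions. Countably many such measures are concentrated on a common $\sigma$-compact set. A set of this kind is a Borel subset of its completion, which is Polish, so finite Borel measures on it are Radon and can be disintegrated. For this reason we never need $X$ to be complete or separable.

\subsection{Metric spaces and chains}

The functions $\sfd_\eps$ in \eqref{eq:chain} are extended distances, and they increase as $\eps\downarrow0$. Since $\sfd_\eps(x,y)=\sfd(x,y)$ when $\sfd(x,y)<\eps$, each $\sfd_\eps$ is continuous as a map from $X\times X$ to $[0,+\infty]$. Hence $\sfd_*$ is a lower semicontinuous extended distance. If $\sfd_\ell$ is the length distance induced by $\sfd$, then sampling rectifiable curves gives
\[
\sfd\le\sfd_*\le\sfd_\ell .
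\]
The construction is not new: see \cite{Zuhlke15} for a comparison between $\sfd_*$ and $\sfd_\ell$.

\begin{example}
For the unit circle with the chordal distance, $\sfd_*$ is the arc length distance. On the other hand, $\sfd_*$ and $\sfd_\ell$ can differ on a complete and separable space. If $(e_n)_{n\ge0}$ is the standard basis of $\ell^2$, the set
\[
X=\big\{te_0+\min\{t,1-t\}e_n\ :\ n\ge1,\ t\in\{0,\tfrac1n,\tfrac2n,\dots,1\}\big\}
\]
is closed and countable. Thus $\sfd_\ell(0,e_0)=+\infty$, whereas $\sfd_*(0,e_0)\le\sqrt2$.
\end{example}

\begin{lemma}\label{le:chain}
Suppose that $\sfd_*(x,y)=\ell_1+\dots+\ell_M$ with $\ell_i\in[0,+\infty)$. For every $\eta>0$ there are points $x_0=x,x_1,\dots,x_M=y$ such that $\sfd(x_{i-1},x_i)\le\ell_i+2\eta$ for all $i$.
\end{lemma}

\begin{proof}
Take a chain $z_0=x,\dots,z_K=y$ with steps shorter than $\eta$ and with length less than $\sfd_*(x,y)+\eta$. Let $\lambda_k$ be its length up to $z_k$, and let $L_i\coloneqq\ell_1+\dots+\ell_i$. Put $k(0)\coloneqq0$ and $k(M)\coloneqq K$. For $0<i<M$ let $k(i)$ be the largest $k$ with $\lambda_k\le L_i$. Then $k(\cdot)$ is non-decreasing and $\lambda_{k(i)}\le L_i+\eta$. Moreover $\lambda_{k(i)}\ge L_i-\eta$ unless $k(i)=K$. The points $x_i\coloneqq z_{k(i)}$ have the required property.
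\end{proof}

\subsection{The cost on the cone}

Let
\[
\omega\coloneqq\int_0^1(1-t^q)^{-1/q}\de t=\frac{\pi}{q\sin(\pi/q)} .
\]
On $[-\omega,\omega]$ let $S$ be the inverse of $a\mapsto\int_0^a(1-|t|^q)^{-1/q}\de t$. This is the classical generalized sine, see e.g.\ \cite{Lindqvist95}. We extend it by $-1$ on $(-\infty,-\omega]$ and by $1$ on $[\omega,+\infty)$. The function $S$ is odd, non-decreasing, $1$-Lipschitz, and of class $C^1$, and
\begin{equation}\label{eq:pyth}
|S|^q+|S'|^q=1\quad\text{on }\R,\qquad S'>0\quad\text{on }(-\omega,\omega).
\end{equation}
On $(-\omega,\omega)$ we have $SS''=-|S|^q(S')^{2-q}$. Hence $T\coloneqq S/S'$ solves $T'=1+|T|^q$, that is,
\begin{equation}\label{eq:tan}
\phi=\int_0^{T(\phi)}\frac{\mathrm d\tau}{1+|\tau|^q},\qquad|\phi|<\omega .
\end{equation}
For $r,s\ge0$ and $\theta\in[0,+\infty)$ define
\begin{equation}\label{eq:D}
\D(r,s,\theta)\coloneqq\sup_{\phi\in\R}\big\{sS(\phi+\theta)-rS(\phi)\big\},\qquad\D(r,s,+\infty)\coloneqq r+s .
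\end{equation}
The following facts are read off \eqref{eq:D}. The function $\D$ is symmetric and $1$-homogeneous in $(r,s)$, non-decreasing in $\theta$, and continuous on $[0,+\infty)^2\times[0,+\infty]$. It equals $r+s$ if $rs=0$ or $\theta\ge2\omega$, and
\begin{equation}\label{eq:Dbounds}
|r-s|\le\D(r,s,\theta)\le r+s,\qquad\D(r,s,\theta)\le|r-s|+r\theta\quad\text{if }\theta<+\infty .
\end{equation}

\subsection{Curves on the cone}

\begin{lemma}\label{le:curves}
\leavevmode
\begin{enumerate}[(a)]
\item If $\rho:[0,1]\to[0,+\infty)$ and $\phi:[0,1]\to\R$ are absolutely continuous, then
\[
\D^p\big(\rho(0),\rho(1),|\phi(1)-\phi(0)|\big)\le\int_0^1\big(|\rho'|^p+\rho^p|\phi'|^p\big)\de t .
\]
\item Let $r,s>0$ and $0<\theta<2\omega$. There is $\phi_0\in(-\omega,\omega-\theta)$ with $rS'(\phi_0)=sS'(\phi_0+\theta)\eqqcolon b>0$. For any such $\phi_0$,
\[
\D(r,s,\theta)=L\coloneqq sS(\phi_0+\theta)-rS(\phi_0)>0 .
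\]
Moreover, there is a $C^1$ curve $(\rho,\phi)$ on $[0,1]$ from $(r,\phi_0)$ to $(s,\phi_0+\theta)$ such that $\rho$ is positive and convex and
\begin{equation}\label{eq:geod}
\phi'=Lb^{q-1}\rho^{-q},\qquad|\rho'|^p+\rho^p|\phi'|^p=L^p .
\end{equation}
\item If $r,s>0$, $0<\theta<2\omega$, and $\theta'>\theta$, then $\D(r,s,\theta')>\D(r,s,\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume $\phi(1)\ge\phi(0)$. For every $c\in\R$, H\"older's inequality and \eqref{eq:pyth} give
\[
\big(\rho S(\phi+c)\big)'=\rho'S(\phi+c)+\rho\phi'S'(\phi+c)\le\big(|\rho'|^p+\rho^p|\phi'|^p\big)^{1/p}.
\]
Integrate, take the supremum in $c$, and apply Jensen's inequality.

(b) The continuous function $sS'(\cdot+\theta)-rS'$ is positive at $-\omega$ and negative at $\omega-\theta$, so $\phi_0$ exists. Note that $L=b\,(T(\phi_0+\theta)-T(\phi_0))>0$. Put
\[
u(t)\coloneqq rS(\phi_0)+tL,\qquad\rho\coloneqq(b^q+|u|^q)^{1/q},\qquad\phi\coloneqq\int_0^{u/b}\frac{\mathrm d\tau}{1+|\tau|^q}.
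\]
The endpoints are the stated ones by \eqref{eq:pyth} and \eqref{eq:tan}. Differentiating, we find $|\rho'|=L(|u|/\rho)^{q-1}$ and $\rho\phi'=L(b/\rho)^{q-1}$. Since $(q-1)p=q$, this proves \eqref{eq:geod}. Now $\D(r,s,\theta)\le L$ by (a), and $\D(r,s,\theta)\ge L$ by \eqref{eq:D}.

(c) By monotonicity we may take $\theta'$ finite. Since $S'(\phi_0+\theta)>0$, we have $\D(r,s,\theta')\ge sS(\phi_0+\theta')-rS(\phi_0)>L$.
\end{proof}

The choices $\phi_0=0$ and $\phi_0=-\theta/2$ in (b) give
\begin{equation}\label{eq:special}
\D(S'(\theta),1,\theta)=S(\theta)\quad(0<\theta<\omega),\qquad\D(1,1,\theta)=2S(\theta/2)\quad(0<\theta<2\omega).
\end{equation}

To each triple $(r,s,\theta)$ we attach a \emph{model curve} on $[0,1]$, of one of three types.
\begin{enumerate}[(I)]
\item If $rs>0$ and $0<\theta<2\omega$, it is the curve of Lemma~\ref{le:curves}(b), with the smallest admissible $\phi_0$.
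\item If $\theta=0$, then $\rho$ is affine from $r$ to $s$ and $\phi$ is constant.
\item In the remaining cases $\rho(t)=|r-(r+s)t|$, and the whole displacement takes place at a time at which $\rho$ vanishes.
\end{enumerate}
In every case $\rho$ is convex. The action $\int_0^1(|\rho'|^p+\rho^p|\phi'|^p)\de t$ equals $\D^p(r,s,\theta)$, where for type (III) only the first term is present. For $p=2$, a curve of type (I) is a straight segment written in polar coordinates, so that
\begin{equation}\label{eq:p2}
\D^2(r,s,\theta)=r^2+s^2-2rs\cos(\theta\wedge\pi)\qquad\text{if }p=2 .
\end{equation}

\section{The $p$-Hellinger--Kantorovich distance}\label{sec:HK}

We use the conic formalism of \cite{LMS18,SS24}. The cone $\cone[X]$ is obtained from $X\times[0,+\infty)$ by collapsing $X\times\{0\}$ to a vertex $\mathfrak o$. It carries its usual metrizable topology: $[x_n,r_n]\to[x,r]$ if $r_n\to r$ and either $r=0$ or $x_n\to x$. We denote the points of $\cone[X]^2$ by $([x_0,r_0],[x_1,r_1])$, and we let $\Hom(\mu_0,\mu_1)$ be the set of measures $\alpha$ on $\cone[X]^2$ such that
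\[
(x_i)_\sharp(r_i^p\alpha)=\mu_i,\qquad i=0,1 .
\]

Let $\varrho$ be an extended distance on $X$ which is lower semicontinuous with respect to $\sfd$. Then $\D_\varrho\coloneqq\D(r_0,r_1,\varrho(x_0,x_1))$ is well defined and lower semicontinuous on $\cone[X]^2$. Indeed, where $r_0r_1>0$ this follows from the continuity and monotonicity of $\D$, and where $r_0r_1=0$ it follows from \eqref{eq:Dbounds}.

\begin{definition}\label{def:HK}
For $\mu_0,\mu_1\in\meas(X)$ we set
\[
\HK_{p,\varrho}^p(\mu_0,\mu_1)\coloneqq\inf\Big\{\int\D_\varrho^p\de\alpha\ :\ \alpha\in\Hom(\mu_0,\mu_1)\Big\}.
\]
\end{definition}

Coupling both measures with the vertex shows that this is at most $\mu_0(X)+\mu_1(X)$. By \eqref{eq:p2}, $\HK_{2,\sfd}$ is the Hellinger--Kantorovich distance of \cite{LMS18,DST25}. The value of $\HK_{p,\sfd}$ does not change if $X$ is isometrically embedded in a larger space, since admissible plans are concentrated on $\cone[X]^2$.

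The next lemma is a variant of the compactness argument in \cite[Section 7]{LMS18}.

\begin{lemma}\label{le:lsc}
Let $\varrho_k\uparrow\varrho$ be lower semicontinuous extended distances. For $i=0,1$ let $(\mu_i^k)_k$ be uniformly tight, with $\mu_i^k\rightharpoonup\mu_i$. Then
\[
\HK_{p,\varrho}(\mu_0,\mu_1)\le\liminf_{k\to\infty}\HK_{p,\varrho_k}(\mu_0^k,\mu_1^k).
\]
Moreover, the infimum in Definition~\ref{def:HK} is attained.
\end{lemma}

\begin{proof}
Pass to a subsequence along which the limit inferior is a limit, and let $\alpha_k\in\Hom(\mu_0^k,\mu_1^k)$ be optimal up to an error $1/k$. Set $R\coloneqq(r_0^p+r_1^p)^{1/p}$. Replace $\alpha_k$ by the image of $R^p\alpha_k$ under the map which divides both radii by $R$. By homogeneity, this changes neither the constraints nor the cost. So we may assume that $\alpha_k$ is concentrated on $\{R=1\}$, and then its mass is $\mu_0^k(X)+\mu_1^k(X)$.

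Given $\eta>0$, choose compact sets $K_j$, $j\ge1$, with $\mu_i^k(X\setminus K_j)\le\eta\,2^{-j}j^{-p}$ for all $i,k$. The set
\[
C\coloneqq\{[x,r]\ :\ r\le1,\ x\in K_j\text{ for every }j\text{ with }r>1/j\}
\]
is compact in $\cone[X]$. By Markov's inequality, $\alpha_k$ gives mass at most $2\eta$ to the complement of $C\times C$. Thus $(\alpha_k)_k$ is tight, and a subsequence converges weakly to some $\alpha$ concentrated on $\{R=1\}$.

For $f\in C_b(X)$, the functions $f(x_i)r_i^p$ are bounded and continuous on $\{R=1\}$. Hence $\alpha\in\Hom(\mu_0,\mu_1)$. For each $m$, lower semicontinuity and monotonicity give
\[
\int\D_{\varrho_m}^p\de\alpha\le\liminf_k\int\D_{\varrho_m}^p\de\alpha_k\le\liminf_k\int\D_{\varrho_k}^p\de\alpha_k .
\]
Let $m\to\infty$ and use monotone convergence. With constant sequences, the same argument produces a minimizer.
\end{proof}

\section{The $N$-step entropy-transport problem}\label{sec:Nstep}

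Let $Y\coloneqq X\times[0,+\infty)$. A \emph{history} is a point $((x_0,r_0),\dots,(x_N,r_N))$ of $Y^{N+1}$. It describes a particle which, after $i$ steps, sits at $x_i$ and has mass $r_i^p$. Its energy is the continuous function
\begin{equation}\label{eq:FN}
\F_N\coloneqq N^{p-1}\sum_{i=1}^N\big(|r_i-r_{i-1}|^p+r_i^pd_i^p\big),\qquad d_i\coloneqq\sfd(x_{i-1},x_i).
\end{equation}
A measure $\beta$ on $Y^{N+1}$ is \emph{admissible} for $(\mu_0,\mu_1)$ if $(x_0)_\sharp(r_0^p\beta)=\mu_0$ and $(x_N)_\sharp(r_N^p\beta)=\mu_1$. In that case, the image of $\beta$ under the map $([x_0,r_0],[x_N,r_N])$ belongs to $\Hom(\mu_0,\mu_1)$.

For $p=2$, the following representation corresponds to the one-step formula \cite[Proposition 5.2]{DST25} combined with the gluing in \cite[Lemma 7.11]{LMS18}. We give a direct proof.

\begin{proposition}\label{prop:rep}
For all $N\ge1$ and $\mu_0,\mu_1\in\meas(X)$,
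\[
\E_N(\mu_0,\mu_1)=\inf\Big\{\int\F_N\de\beta\ :\ \beta\text{ admissible for }(\mu_0,\mu_1)\Big\}.
\]
\end{proposition}

\begin{proof}
Let $\beta$ be admissible, with $\int\F_N\de\beta<+\infty$. Then all the $r_i$ belong to $L^p(\beta)$. Put
\[
\sigma_i\coloneqq(x_i)_\sharp(r_i^p\beta),\qquad\nu_i\coloneqq(x_{i-1})_\sharp(r_i^p\beta).
\]
The coupling $(x_{i-1},x_i)_\sharp(r_i^p\beta)$ shows that $\W_p^p(\nu_i,\sigma_i)\le\int r_i^pd_i^p\de\beta$. Disintegrate $\beta=\int\beta_x\de\lambda(x)$ with respect to $x_{i-1}$. The densities of $\sigma_{i-1}$ and $\nu_i$ with respect to $\lambda$ are $\|r_{i-1}\|^p_{L^p(\beta_x)}$ and $\|r_i\|^p_{L^p(\beta_x)}$. Minkowski's inequality therefore gives $\He_p^p(\sigma_{i-1},\nu_i)\le\int|r_i-r_{i-1}|^p\de\beta$. Summing over $i$ we get $\E_N\le\int\F_N\de\beta$.

Conversely, let $(\sigma_i,\nu_i)$ be a competitor in \eqref{eq:EN} with finite energy, and let $\gamma_i\in\Gamma(\nu_i,\sigma_i)$. We construct measures $\beta_i$ on $Y^{i+1}$ such that $(x_0)_\sharp(r_0^p\beta_i)=\mu_0$, $(x_i)_\sharp(r_i^p\beta_i)=\sigma_i$, and
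\begin{equation}\label{eq:induction}
\int|r_j-r_{j-1}|^p\de\beta_i=\He_p^p(\sigma_{j-1},\nu_j),\qquad\int r_j^pd_j^p\de\beta_i=\int\sfd^p\de\gamma_j,\qquad1\le j\le i .
\end{equation}
Start from $\beta_0\coloneqq\mu_0\otimes\delta_1$. Given $\beta_{i-1}$, write the Lebesgue decomposition $\nu_i=f^p\sigma_{i-1}+\nu_i^\perp$ with $f\ge0$. Let $\beta'$ be the measure on $Y^i\times[0,+\infty)$, with last coordinate $r_i$, defined as the sum of
\begin{itemize}
\item the image of $\beta_{i-1}$ under the map which appends $r_i\coloneqq f(x_{i-1})r_{i-1}$, and
\item the image of $\nu_i^\perp$ under $x\mapsto((x,0),\dots,(x,0),1)$.
\end{itemize}
On the second part all the earlier radii vanish, so the identities already established are preserved. In addition, $(x_{i-1})_\sharp(r_i^p\beta')=\nu_i$ and
\[
\int|r_i-r_{i-1}|^p\de\beta'=\int|f-1|^p\de\sigma_{i-1}+\nu_i^\perp(X)=\He_p^p(\sigma_{i-1},\nu_i).
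\]
Write $\gamma_i=\int\delta_x\otimes\gamma_{i,x}\de\nu_i(x)$, with probability measures $\gamma_{i,x}$. We obtain $\beta_i$ from $\beta'$ by appending a point $x_i$ distributed according to $\gamma_{i,x_{i-1}}$. Then $(x_{i-1},x_i)_\sharp(r_i^p\beta_i)=\gamma_i$, which completes the induction.

The measure $\beta_N$ is admissible. Summing \eqref{eq:induction} and minimizing over the $\gamma_i$ and over the competitor gives the reverse inequality.
\end{proof}

\section{\texorpdfstring{$\He_p\nabla_p\W_p\le\HK_{p,\sfd_*}$}{The upper bound}}\label{sec:upper}

For $z=((x,r),(y,s))\in Y^2$, let $h_N(z)$ be the infimum of $\F_N$ over the histories from $(x,r)$ to $(y,s)$. We first estimate $h_N$, and then pass to measures.

\begin{lemma}\label{le:upper}
For $N\ge2$ we have $h_N(z)\le\big(\frac N{N-1}\big)^{p-1}\D^p(r,s,\sfd_*(x,y))$.
\end{lemma}

\begin{proof}
Let $M\coloneqq N-1$ and $\theta\coloneqq\sfd_*(x,y)$. Consider the model curve of $(r,s,\theta)$, and let $t_*\in[0,1]$ be a minimum point of its radius $\rho$. For $i=0,\dots,N$ set
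\[
I_i\coloneqq\Big[\frac{i-1}M,\frac iM\Big],\qquad t_i\coloneqq\text{the point of }I_i\text{ closest to }t_*,\qquad r_i\coloneqq\rho(t_i).
\]
Then $t_0=0$, $t_N=1$, and $0\le t_i-t_{i-1}\le1/M$. In particular $r_0=r$ and $r_N=s$, and H\"older's inequality gives
\begin{equation}\label{eq:radial}
\sum_{i=1}^N|r_i-r_{i-1}|^p\le M^{1-p}\int_0^1|\rho'|^p\de t .
\end{equation}
Since $\rho$ is convex, $r_i=\min_{I_i}\rho$ for $1\le i\le M$.

For a curve of type (I), let $\ell_i\coloneqq\int_{I_i}\phi'\de t$ for $1\le i\le M$. These numbers add up to $\theta$, and
\begin{equation}\label{eq:angular}
r_i^p\ell_i^p\le M^{1-p}\int_{I_i}\rho^p|\phi'|^p\de t .
\end{equation}
Take $x_0,\dots,x_M$ from Lemma~\ref{le:chain}, and put $x_N\coloneqq y$, so that $d_N=0$. Adding \eqref{eq:radial} and \eqref{eq:angular} and letting $\eta\downarrow0$, we obtain $h_N(z)\le(N/M)^{p-1}\D^p(r,s,\theta)$.

For type (II) we have $x=y$, and we take $x_i\coloneqq x$. For type (III), choose $j\in\{1,\dots,M\}$ with $t_*\in I_j$, so that $r_j=0$. Take $x_i\coloneqq x$ for $i<j$ and $x_i\coloneqq y$ for $i\ge j$. In both cases all the terms $r_i^pd_i^p$ vanish, and \eqref{eq:radial} suffices.
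\end{proof}

\begin{theorem}\label{thm:upper}
For $N\ge2$ we have $\E_N\le\big(\frac N{N-1}\big)^{p-1}\HK_{p,\sfd_*}^p$.
\end{theorem}

\begin{proof}
Let $\alpha\in\Hom(\mu_0,\mu_1)$, and let $Z\subset X$ be a non-empty $\sigma$-compact set carrying $\mu_0$ and $\mu_1$. Representing the vertex by $(\bar x,0)$ for some $\bar x\in Z$, we regard $\alpha$ as a measure on the separable space $V\coloneqq(Z\times[0,+\infty))^2$.

For $w\in Y^{N-1}$, let $\F_N(z,w)$ be the energy of the history with endpoints $z$ and intermediate points $w$. For each rational $c$, the set $\{h_N<c\}\cap V$ is the union of the open sets $\{\F_N(\cdot,w)<c\}\cap V$, and countably many of them suffice to cover it. So there is a sequence $(w_k)_k$ such that $h_N=\inf_k\F_N(\cdot,w_k)$ on $V$.

Fix $\eta>0$, and let $k(z)$ be the first index $k$ with $\F_N(z,w_k)<h_N(z)+\eta$. The map $k(\cdot)$ is Borel. The image of $\alpha$ under the map which inserts $w_{k(z)}$ between the two endpoints is concentrated on a $\sigma$-compact set and is admissible. By Proposition~\ref{prop:rep} and Lemma~\ref{le:upper},
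\[
\E_N(\mu_0,\mu_1)\le\Big(\frac N{N-1}\Big)^{p-1}\int\D_{\sfd_*}^p\de\alpha+\eta\,\alpha(V).
\]
Let $\eta\downarrow0$ and minimize over $\alpha$.
\end{proof}

\section{\texorpdfstring{$\HK_{p,\sfd_*}\le\He_p\nabla_p\W_p$}{The lower bound}}\label{sec:lower}

\subsection{Estimates for a single history}

Fix a history, a number $\theta\in[0,d_1+\dots+d_N]$, and $\phi_0\in\R$. Put
\[
\phi_i\coloneqq\phi_0+\min\{\theta,d_1+\dots+d_i\},\qquad\langle h\rangle_i\coloneqq\int_0^1h\big((1-t)\phi_{i-1}+t\phi_i\big)\de t .
\]
Thus $0\le\phi_i-\phi_{i-1}\le d_i$ and $\phi_N=\phi_0+\theta$. The first estimate is a discrete form of Lemma~\ref{le:curves}(a).

\begin{lemma}\label{le:calibration}
For every $f\in C^1(\R)$,
\begin{equation}\label{eq:calibration}
r_Nf(\phi_0+\theta)-r_0f(\phi_0)\le\F_N^{1/p}\Big(\frac{\Sigma_f}N\Big)^{1/q},\qquad\Sigma_f\coloneqq\sum_{i=1}^N\Big(|f(\phi_{i-1})|^q+\big\langle|f'|^q\big\rangle_i\Big).
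\end{equation}
In particular,
\begin{equation}\label{eq:onehistory}
\D(r_0,r_N,\theta)\le\Big(1+\frac1N\Big)^{1/q}\F_N^{1/p}.
\end{equation}
\end{lemma}

\begin{proof}
The left-hand side of \eqref{eq:calibration} equals
\[
\sum_{i=1}^N\Big(f(\phi_{i-1})(r_i-r_{i-1})+r_i\big(f(\phi_i)-f(\phi_{i-1})\big)\Big).
\]
Moreover $|f(\phi_i)-f(\phi_{i-1})|\le d_i\langle|f'|^q\rangle_i^{1/q}$. H\"older's inequality for these $2N$ terms gives the bound $(N^{1-p}\F_N)^{1/p}\Sigma_f^{1/q}$, which is \eqref{eq:calibration}.

Now take $f=S$, and let $g\coloneqq|S|^q\in C^1(\R)$. By \eqref{eq:pyth},
\begin{equation}\label{eq:SigmaS}
\Sigma_S=N+\sum_{i=1}^N\big(g(\phi_{i-1})-\langle g\rangle_i\big).
\end{equation}
The $i$-th summand is at most $\int_{\phi_{i-1}}^{\phi_i}(g')^-$. The function $g$ decreases from $1$ to $0$ on $(-\infty,0]$ and is non-decreasing afterwards, so $\int_\R(g')^-=1$. Hence $\Sigma_S\le N+1$. Taking the supremum over $\phi_0$ proves \eqref{eq:onehistory}.
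\end{proof}

\begin{lemma}\label{le:jump}
If $d_j\ge\eps>0$ for some $j$, then $r_0+r_N\le\big(1+2\eps^{-1}N^{-1/q}\big)\F_N^{1/p}$.
\end{lemma}

\begin{proof}
By \eqref{eq:FN} we have $\eps r_j\le N^{-1/q}\F_N^{1/p}$. By H\"older's inequality,
\[
r_0+r_N-2r_j\le\sum_{i=1}^N|r_i-r_{i-1}|\le\F_N^{1/p}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The second inequality in \eqref{eq:sandwich} is Theorem~\ref{thm:upper}. For the first one, apply \eqref{eq:onehistory} with $\theta=\sfd(x_0,x_N)$, raise it to the power $p$, and integrate against an admissible $\beta$. Since $p/q=p-1$, Proposition~\ref{prop:rep} gives $\HK_{p,\sfd}^p\le(1+1/N)^{p-1}\E_N$.

It remains to identify the limit. Fix $\eps>0$ and set
\[
K_{N,\eps}\coloneqq\max\big\{(1+1/N)^{1/q},\ 1+2\eps^{-1}N^{-1/q}\big\}.
\]
Every history satisfies
\[
\D\big(r_0,r_N,\sfd_\eps(x_0,x_N)\big)\le K_{N,\eps}\,\F_N^{1/p}.
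\]
Indeed, if all the $d_i$ are less than $\eps$, then $\sfd_\eps(x_0,x_N)\le\sum_id_i$ and \eqref{eq:onehistory} applies. Otherwise we use $\D\le r_0+r_N$ and Lemma~\ref{le:jump}. Integrating as before, we get $\HK_{p,\sfd_\eps}^p\le K_{N,\eps}^p\E_N$. Since $K_{N,\eps}\to1$ as $N\to\infty$, it follows that $\HK_{p,\sfd_\eps}^p\le\liminf_N\E_N$. Letting $\eps\downarrow0$ by means of Lemma~\ref{le:lsc}, and recalling Theorem~\ref{thm:upper}, we conclude that
\[
\HK_{p,\sfd_*}^p\le\liminf_{N\to\infty}\E_N\le\limsup_{N\to\infty}\E_N\le\HK_{p,\sfd_*}^p .
\]
On a length space $\sfd_*=\sfd$, which gives the last assertion.\qed

\begin{remark}
Both $\HK_{p,\sfd_*}$ and $\HK_{p,\sfd}$ are distances. They are finite and symmetric. They vanish only on the diagonal, since an optimal plan of zero cost is concentrated on the diagonal of $\cone[X]^2$. As in \cite[Proposition 3.5]{DST25}, we can concatenate competitors with $N_1$ and $N_2$ steps and let $N_1/(N_1+N_2)\to t\in(0,1)$. This gives
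\[
\HK_{p,\sfd_*}^p(\mu_0,\mu_2)\le t^{1-p}\HK_{p,\sfd_*}^p(\mu_0,\mu_1)+(1-t)^{1-p}\HK_{p,\sfd_*}^p(\mu_1,\mu_2),
\]
and optimizing in $t$ yields the triangle inequality. For $\HK_{p,\sfd}$, embed $X$ isometrically in a Banach space.
\end{remark}

\begin{remark}[The exponent $p=1$]
Proposition~\ref{prop:rep} and the selection argument in Theorem~\ref{thm:upper} also work for $p=1$. In this case, a history whose least radius is $m$ has energy at least $r+s-2m+m\,\sfd(x,y)$. For $N\ge2$, equality is achieved by moving only once, with mass $m$. Minimizing over $m\in[0,r\wedge s]$ gives $h_N=|r-s|+(r\wedge s)(\sfd(x,y)\wedge2)$. So $\E_N$ is the unbalanced transport cost associated with this function for every $N\ge2$, and $\sfd_*$ plays no role.
\end{remark}

\section{When the inf-convolution equals \texorpdfstring{$\HK_{p,\sfd}$}{HK}}\label{sec:criterion}

We first show that $\Theta_p$ is the distance beyond which moving mass is never cheaper than destroying and re-creating it. Let
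\[
\Lambda(\theta)\coloneqq\min\{\D(r,s,\theta)\ :\ r,s\ge0,\ r^p+s^p=1\}.
\]
This function is non-decreasing, and $\Lambda\le\D(1,0,\cdot)=1$.

\begin{lemma}\label{le:cutoff}
We have $\Lambda(\theta)=1$ if and only if $\theta\ge\Theta_p$. If $0<\theta<\Theta_p$ and $\theta'>\theta$, then $\Lambda(\theta')>\Lambda(\theta)$.
\end{lemma}

\begin{proof}
For $u\in[0,1]$ let $J(u)\in[0,\omega]$ be defined by $S(J(u))=u^{1/q}$. Explicitly,
\[
J(u)=\frac1q\int_0^uv^{-1/p}(1-v)^{-1/q}\de v,\qquad\text{so that}\qquad\frac{J'(u)}{J'(1-u)}=\Big(\frac u{1-u}\Big)^{1/q-1/p}.
\]
Hence $J(u)+J(1-u)$ is maximal at $u=0$ if $p\ge2$, and at $u=1/2$ if $p\le2$. We have $J(1)=\omega$. Also $T(J(1/2))=1$, so that $J(1/2)=\int_0^1(1+\tau^q)^{-1}\de\tau$ by \eqref{eq:tan}. Comparing with \eqref{eq:Theta}, we find
\[
\Theta_p=\max_{u\in[0,1]}\big(J(u)+J(1-u)\big)\le2\omega .
\]

Let $\Theta_p\le\theta<+\infty$ and $r^p+s^p=1$. Take $\phi=-J(r^p)$ in \eqref{eq:D}. Then $\phi+\theta\ge J(s^p)$, and so $\D(r,s,\theta)\ge s\,s^{p/q}+r\,r^{p/q}=1$. Thus $\Lambda=1$ on $[\Theta_p,+\infty]$.

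Let now $0<\theta<\Theta_p$; we use \eqref{eq:special}. If $p\ge2$, then $\theta<\omega$ and $\D(S'(\theta),1,\theta)=S(\theta)<1$. If $p\le2$, then $\theta/2<J(1/2)$ and $\D(1,1,\theta)=2S(\theta/2)<2^{1/p}$. In both cases $\Lambda(\theta)<1$ by homogeneity, and hence also $\Lambda(0)<1$.

The last claim is now clear if $\Lambda(\theta')=1$. Otherwise, a minimizer $(r,s)$ for $\Lambda(\theta')$ has $rs>0$. Lemma~\ref{le:curves}(c) then gives $\Lambda(\theta)\le\D(r,s,\theta)<\D(r,s,\theta')=\Lambda(\theta')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By Theorem~\ref{thm:main}, we have to decide when $\HK_{p,\sfd_*}=\HK_{p,\sfd}$. The inequality $\ge$ always holds.

Assume \eqref{eq:criterion}, and let $\alpha\in\Hom(\mu_0,\mu_1)$. Let $\alpha'$ be its restriction to the set $\{r_0r_1>0,\ \sfd(x_0,x_1)\ge\Theta_p\}$. Replace $\alpha'$ by the sum of its images under the maps $([x_0,r_0],\mathfrak o)$ and $(\mathfrak o,[x_1,r_1])$. The new plan still belongs to $\Hom(\mu_0,\mu_1)$. The modified part has $\D_{\sfd_*}^p$-cost $\int(r_0^p+r_1^p)\de\alpha'$, which is at most $\int\D_\sfd^p\de\alpha'$ by Lemma~\ref{le:cutoff}. On the remaining part, $\D_{\sfd_*}=\D_\sfd$. Hence $\HK_{p,\sfd_*}\le\HK_{p,\sfd}$.

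Conversely, suppose that $\theta\coloneqq\sfd(x,y)<\Theta_p$ and $\theta'\coloneqq\sfd_*(x,y)>\theta$. Then $x\ne y$, so $\theta>0$. Let $(r,s)$ be a minimizer for $\Lambda(\theta)$, and put $\mu_0\coloneqq r^p\delta_x$ and $\mu_1\coloneqq s^p\delta_y$. Clearly $\HK_{p,\sfd}(\mu_0,\mu_1)\le\Lambda(\theta)$. Every $\alpha\in\Hom(\mu_0,\mu_1)$ is concentrated on points at which $r_0r_1=0$ or $(x_0,x_1)=(x,y)$. At such points $\D_{\sfd_*}^p\ge\Lambda^p(\theta')(r_0^p+r_1^p)$. Therefore $\HK_{p,\sfd_*}(\mu_0,\mu_1)\ge\Lambda(\theta')>\Lambda(\theta)$.
\end{proof}

\begin{remark}
By Lemma~\ref{le:chain}, condition \eqref{eq:criterion} provides approximate midpoints for all pairs of points at distance less than $\Theta_p$. If $X$ is complete, the usual dyadic construction \cite[Section 2.4]{BBI01} turns them into curves of almost minimal length. So, on a complete space, the identity conjectured in \cite{LMS18} holds exactly when $\sfd_\ell(x,y)=\sfd(x,y)$ for all $x,y$ with $\sfd(x,y)<\pi/2$.
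\end{remark}

\section{Optimality of the estimates}\label{sec:sharp}

In this section $X=\R$, and we prove Theorem~\ref{thm:sharp}. We repeatedly use the following observation. If $\mu_0$ and $\mu_1$ are weighted Dirac masses and $\beta$ is admissible, then $\beta$-almost every history with $r_0r_N>0$ joins their two atoms. The same holds for plans in $\Hom(\mu_0,\mu_1)$.

\subsection{The first-order term: proof of Theorem~\ref{thm:sharp}(a)}

Let $\theta\in(0,\omega)$ be such that $S(\theta)=a$, and let $b\coloneqq S'(\theta)$, so that $a^q+b^q=1$. Put
\[
\mu\coloneqq b^p\delta_0,\qquad\nu\coloneqq\delta_\theta .
\]
Then $\HK_p(\mu,\nu)\le a$ by \eqref{eq:special}. The choice $\phi=0$ in \eqref{eq:D} gives $\D(r,s,\theta)\ge as$ for all $r,s$, whence $\HK_p(\mu,\nu)=a$. Below, upper signs refer to $\E_N(\mu,\nu)$ and lower signs to $\E_N(\nu,\mu)$.

\smallskip
\noindent\textbf{Upper bound.} Let $(\rho,\phi)$ be the curve from $(b,0)$ to $(1,\theta)$ given by Lemma~\ref{le:curves}(b), run backwards in the case of the lower signs. Consider the single history $(x_i,r_i)\coloneqq(\phi(i/N),\rho(i/N))$. By H\"older's inequality, and since $(\rho^p)'$ and $\phi'$ are continuous,
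\[
\E_N\le\int_0^1\Big(|\rho'(t)|^p+\rho^p\Big(\frac{\lceil Nt\rceil}N\Big)|\phi'(t)|^p\Big)\de t=a^p+\frac1{2N}\int_0^1(\rho^p)'|\phi'|^p\de t+o\Big(\frac1N\Big).
\]
By \eqref{eq:geod} we have $|\phi'|^p=a^pb^q\rho^{-p-q}$. So the last integral equals
\[
\pm\,p\,a^pb^q\int_b^1\rho^{-q-1}\de\rho=\pm(p-1)a^p(1-b^q)=\pm(p-1)a^{p+q}.
\]

\noindent\textbf{Lower bound.} Let $\beta$ be admissible. Put $R\coloneqq r_N$ for the upper signs and $R\coloneqq r_0$ for the lower signs, so that $\int R^p\de\beta=1$. Fix $\eps>0$, and let $m(\cdot)$ be the modulus of continuity of $g'$, where $g=|S|^q$.

Consider first a history which joins the two atoms and has all its steps $d_i<\eps$. Apply Lemma~\ref{le:calibration} with $f=S$, taking $\phi_0=0$ for the upper signs and $\phi_0=-\theta$ for the lower signs. The left-hand side of \eqref{eq:calibration} is $aR$. Moreover,
\[
\Big|\langle g\rangle_i-\tfrac12\big(g(\phi_{i-1})+g(\phi_i)\big)\Big|\le(\phi_i-\phi_{i-1})\,m(\eps),\qquad g(\phi_N)-g(\phi_0)=\pm a^q .
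\]
Hence \eqref{eq:SigmaS} gives $\Sigma_S\le N\mp a^q/2+\theta m(\eps)$, and so
\begin{equation}\label{eq:firstorder}
\F_N\ge a^pR^p\Big(1\mp\frac{a^q}{2N}+\frac{\theta m(\eps)}N\Big)^{1-p}.
\end{equation}

If instead $r_0r_N=0$, then $\F_N\ge|r_N-r_0|^p\ge R^p$. If some $d_j\ge\eps$, then $\F_N\ge(1+2\eps^{-1}N^{-1/q})^{-p}R^p$ by Lemma~\ref{le:jump}. Since $a<1$, inequality \eqref{eq:firstorder} holds in these two cases as well, as soon as $N$ exceeds a threshold depending only on $p$, $a$, and $\eps$. Integrating and using Proposition~\ref{prop:rep}, we obtain
\[
\liminf_{N\to\infty}N\Big(\frac{\E_N}{a^p}-1\Big)\ge(p-1)\Big(\pm\frac{a^q}2-\theta m(\eps)\Big).
\]
Letting $\eps\downarrow0$ concludes the proof.\qed

\subsection{The shifts: proof of Theorem~\ref{thm:sharp}(b)}

Fix $N\ge2$ and let $p\downarrow1$, so that $q\to\infty$. It suffices to find pairs of measures, depending on $p$, for which
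\[
Q_p\coloneqq\big(\E_N/\HK_p^p\big)^{1/(p-1)}
\]
tends to $N/(N+1)$, and other pairs for which it tends to $N/(N-1)$. By \eqref{eq:sandwich}, only one inequality is needed in each case.

\smallskip
\noindent\textbf{The shift $+1$.} Let $s\coloneqq2/(N+2)$, $\mu_0\coloneqq\delta_0$, and $\mu_1\coloneqq s^p\delta_{1/2}$. Consider the history with $r_i=1-i/(N+2)$, $x_0=\dots=x_{N-1}=0$, and $x_N=1/2$. It shows that
\[
\E_N\le\frac{N^{p-1}(N+1)}{(N+2)^p}=\Big(\frac N{N+1}\Big)^{p-1}L^p,\qquad L\coloneqq\frac{N+1}{N+2}.
\]
The choice $\phi=-\omega$ in \eqref{eq:D} gives $\D(r_0,r_1,1/2)\ge r_0-(\omega-1/2)r_1$. By Minkowski's inequality,
\[
\HK_p(\mu_0,\mu_1)\ge1-(\omega-1/2)s=L-(\omega-1)s .
\]
Since $\omega=1+O(q^{-2})$, we conclude that
\[
Q_p\le\frac N{N+1}\Big(1-\frac{2(\omega-1)}{N+1}\Big)^{-q}\longrightarrow\frac N{N+1}.
\]

\noindent\textbf{The shift $-1$.} Let $\theta\coloneqq q^{-2/3}$, $\lambda\coloneqq1-\theta$, $c\coloneqq1-\lambda\theta$, and $r\coloneqq3/4$. Take $\mu_0\coloneqq r^p\delta_0$ and $\mu_1\coloneqq\delta_\theta$. By \eqref{eq:Dbounds},
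\[
\HK_p(\mu_0,\mu_1)\le1-r+r\theta .
\]
For a history from $0$ to $\theta$, apply Lemma~\ref{le:calibration} with $\phi_0=0$ and $f(\phi)=c+\lambda\phi$. We have $0<f\le1$ on $[0,\theta]$ and $f(\theta)=1$. Therefore
\[
\Sigma_f\le M_p\coloneqq N-1+c^q+N\lambda^q,\qquad\text{and}\quad M_p\to N-1\ \text{ as }p\downarrow1 .
\]
Let $\beta$ be admissible. It follows that $\F_N\ge(N/M_p)^{p-1}(r_N-cr_0)_+^p$ almost everywhere on $\{r_0>0\}$; this is trivial where $r_N=0$. On $\{r_0=0\}$ we have $\F_N\ge r_N^p$. Define $u\in[0,1]$ by $u^p=\int_{\{r_0>0\}}r_N^p\de\beta$. Minkowski's inequality gives
\[
\int\F_N\de\beta\ge\Big(\frac N{M_p}\Big)^{p-1}(u-cr)_+^p+1-u^p .
\]
For large $q$ we have $1-cr\le1/2\le M_p/N$, and hence $N(u-cr)_+\le Nu(1-cr)\le M_pu$ on $[0,1]$. This means that the right-hand side above is non-increasing in $u$. Evaluating it at $u=1$ yields $\E_N\ge(N/M_p)^{p-1}(1-cr)^p$. Finally,
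\[
1-cr=1-r+r\theta-r\theta^2\ge(1-3\theta^2)(1-r+r\theta).
\]
Since $q\theta^2\to0$, we conclude that
\[
Q_p\ge\frac N{M_p}(1-3\theta^2)^q\longrightarrow\frac N{N-1}.
\]
This completes the proof.\qed

\appendix
\section{The dynamic formulation}\label{app:dynamic}

We verify that Definition~\ref{def:HK} agrees with \eqref{eq:dynamic}. The equivalence between static and dynamic formulations is known for $p=2$ \cite{LMS18}, and for general Lagrangians on suitable compact domains \cite{CPSV18}. The argument below follows the standard regularization scheme of \cite[Section 8.1]{AGS08}.

\begin{proposition}\label{prop:dynamic}
Let $X\subset\R^n$ be closed and convex, and let $\sfd$ be the Euclidean distance. Then $\HK_{p,\sfd}^p(\mu_0,\mu_1)$ equals the infimum in \eqref{eq:dynamic}, taken over weakly continuous curves $(\mu_t)_{t\in[0,1]}$ in $\meas(X)$ joining $\mu_0$ to $\mu_1$ and Borel fields $v,w$ that solve the equation in the sense of distributions on $(0,1)\times\R^n$.
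\end{proposition}

\begin{proof}
Let $\alpha\in\Hom(\mu_0,\mu_1)$. For $z=([x,r],[y,s])$, consider the model curve of $(r,s,|x-y|)$; it depends on $z$ in a Borel way. Let $\rho_z$ be its radius. Let $x_z(t)$ be the point of the segment from $x$ to $y$ at distance $\phi(t)-\phi(0)$ from $x$; for type (III), let $x_z$ jump from $x$ to $y$ when $\rho_z$ vanishes. The curve $\rho_z^p\delta_{x_z}$ solves the equation with $v=x_z'$ and $w=p\rho_z'/\rho_z$, and its action is $\D_\sfd^p(z)$. Put
\[
\mu_t\coloneqq\int\rho_z^p(t)\,\delta_{x_z(t)}\de\alpha(z).
\]
This curve is weakly continuous, because $\rho_z\le r\vee s$. Define $v$ and $w$ as the conditional expectations of $x_z'$ and $p\rho_z'/\rho_z$ given $(t,x_z(t))$, under the measure $\rho_z^p(t)\de\alpha\de t$. The equation holds by linearity, and the action is at most $\int\D_\sfd^p\de\alpha$ by Jensen's inequality.

Conversely, let $(\mu,v,w)$ be a solution with finite action $\mathcal B$. We have to show that $\HK_{p,\sfd}^p(\mu_0,\mu_1)\le\mathcal B$, and we may compute the left-hand side in $\R^n$.

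We first reduce to compact supports. Let $\zeta\in C_c^1(\R^n;[0,1])$ be equal to $1$ near the origin, and let $\zeta_R\coloneqq\zeta(\cdot/R)$. The curve $\zeta_R^p\mu_t$ solves the equation with the fields $v$ and $w+p\,v\cdot\nabla\zeta_R/\zeta_R$. By Minkowski's inequality, its action is at most $(1+\|\nabla\zeta\|_\infty/R)^p\mathcal B$. In view of Lemma~\ref{le:lsc}, we may thus assume that all the $\mu_t$ are supported in one compact set. Let $B$ be an open ball containing the closed $1$-neighbourhood of this set.

For $\eps\in(0,1)$ and a standard mollifier $\eta_\eps$, define on $B$
\[
m_t\coloneqq\mu_t*\eta_\eps+\eps,\qquad v_t^\eps\coloneqq\frac{(v_t\mu_t)*\eta_\eps}{m_t},\qquad w_t^\eps\coloneqq\frac{(w_t\mu_t)*\eta_\eps}{m_t}.
\]
This triple solves the equation, and its action is at most $\mathcal B$ by Jensen's inequality. The fields are smooth in space and supported in a fixed compact subset of $B$, and their $C^1$ norms are integrable in time. Let $\Phi_t$ be the flow of $v^\eps$, and let
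\[
\rho_t(x)\coloneqq\exp\Big(\frac1p\int_0^tw_s^\eps(\Phi_s(x))\de s\Big).
\]
The method of characteristics gives $m_t\de x=(\Phi_t)_\sharp(\rho_t^pm_0\de x)$ on $B$. Hence the image of $m_0\de x$ under $x\mapsto([x,1],[\Phi_1(x),\rho_1(x)])$ belongs to $\Hom(m_0\de x,m_1\de x)$. Apply Lemma~\ref{le:curves}(a), with $\phi$ the arc length along each trajectory, and use the monotonicity of $\D$ in $\theta$. We obtain
\[
\HK_{p,\sfd}^p(m_0\de x,m_1\de x)\le\int_B\int_0^1\big(|\partial_t\rho_t|^p+\rho_t^p|\partial_t\Phi_t|^p\big)\de t\;m_0\de x=\int_0^1\!\!\int_B\Big(\Big|\frac{w^\eps_t}p\Big|^p+|v_t^\eps|^p\Big)m_t\de x\de t\le\mathcal B .
\]
Letting $\eps\downarrow0$ and using Lemma~\ref{le:lsc} once more concludes the proof.
\end{proof}

\end{document}
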